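\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\hess}{\nabla^2}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Geodesic connectedness in the presence of trapped geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected null-disprisoning semi-Riemannian manifold is geodesically connected whenever it carries a proper nonnegative convex function. This is Gordon's theorem in arbitrary signature, and it removes two hypotheses from a theorem of Alexander and Karr. Every nondegenerate convex hypersurface of a semi-Euclidean space, in particular every timelike convex hypersurface of Minkowski space, is geodesically connected. We also prove a theorem of Hopf--Rinow type for complete indefinite metrics, and remove the hypothesis on conjugate points from the theorem of Beem and Parker.
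\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gordon \cite{gordon} proved that a connected Riemannian manifold with a proper nonnegative convex function is geodesically connected. His argument rests on the Hopf--Rinow theorem, which fails for indefinite metrics.

Alexander and Karr \cite{ak} found a semi-Riemannian version for null-disprisoning manifolds, under two further assumptions: the function has a single critical point, and it is constant on no complete non-constant geodesic. They also proved geodesic connectedness of timelike convex hypersurfaces of Minkowski space, apart from those containing what they call a rolled Euclidean half-plane, and expressed the wish to remove this exception. Their method is to show that all geodesics leave all compact sets, and then to compute a degree.

The other general results are of two kinds. Variational methods apply when there is a causal Killing field, or an orthogonal splitting with bounds on its coefficients. See the survey \cite{cs}, the work of Masiello \cite{masiello} on manifolds with boundary, and the theorems of Bartolo, Candela and Flores \cite{bcf} and of Bartolo and Caponio \cite{bc}. On the geometric side, Beem and Parker \cite{bp} treated pseudoconvex disprisoning manifolds without conjugate points. Costa e Silva and Flores \cite{cf} weakened both the properness of the exponential map and the condition on conjugate points, but still require each conjugate locus to be closed with connected complement; see also \cite{cfh}. They also showed that the hypotheses of the Alexander--Karr theorem force the exponential maps to be proper.

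The manifolds considered here need have no symmetry or splitting, and they may have conjugate points and closed geodesics. In particular their exponential maps need not be proper, so no degree is available. We use the action instead. Given $p$ and $q$, we take a bounded function $\varphi$ whose critical points all lie very near $q$, and look for a geodesic that starts with momentum $\lambda\,d\varphi$ and ends at $p$. A minimax argument provides one with action $O(\lambda)$. But a fast geodesic that stays in a compact set cannot be nearly null, so its action is comparable to the square of its momentum. For large $\lambda$ the geodesic must therefore start near $q$. To confine the minimax to a compact domain, we alter the Hamiltonian so that the boundary can be crossed in one direction only. For complete manifolds, time reversal and a Borsuk--Ulam argument take the place of the boundary.

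The minimax itself is classical. It goes back to the broken geodesics of Chaperon \cite{chaperon} and Laudenbach--Sikorav \cite{ls}, and underlies the variational solutions of Hamilton--Jacobi equations (see \cite{cv}). We prove what we need from it.

\section{Results}

All data are smooth. Norms $|\cdot|$ and lengths refer to an auxiliary Riemannian metric, whose choice does not matter on compact sets.

\begin{definition}
A function $f$ on a semi-Riemannian manifold $M$ is \emph{convex} (\emph{strictly convex}) if $\hess f$ is positive semidefinite (definite). We call $M$ \emph{disprisoning} (\emph{null-disprisoning}) if no compact set contains an end of an inextendible non-constant geodesic (null geodesic).
\end{definition}

Equivalently, every geodesic (null geodesic) lying in a compact set has finite length. Riemannian manifolds are vacuously null-disprisoning, and strongly causal space-times are null-disprisoning by \cite[Proposition 3.13]{bee}. So the following theorem contains Gordon's theorem as well as \cite[Theorem 2.4]{ak}.

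\begin{thm}\label{thm:gordon}
A connected null-disprisoning semi-Riemannian manifold that carries a proper nonnegative convex function is geodesically connected.
\end{thm}

Null-disprisonment cannot be omitted (Appendix \ref{app}), but it only has to be checked on level sets.

\begin{cor}\label{cor:strict}
Let $f$ be a proper nonnegative convex function on a connected semi-Riemannian manifold $M$. If no inextendible null geodesic lies in a level set of $f$, for instance if $f$ is strictly convex, then $M$ is geodesically connected.
\end{cor}

In fact a single convex level set is enough.

\begin{definition}
Let $\Omega$ be a semi-Riemannian manifold with boundary $\Sigma$, and $f$ a \emph{defining function}: $f<0$ in the interior, while $f=0$ and $df\ne0$ on $\Sigma$. The boundary is \emph{convex} if $\hess f$ is positive semidefinite on $T\Sigma$. It may be empty, and its causal character is unrestricted.
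\end{definition}

\begin{thm}\label{thm:domain}
Let $\Omega$ be a compact connected semi-Riemannian manifold with convex boundary, in which every null geodesic has finite length. Then any two interior points are joined by a geodesic in the interior of $\Omega$.
\end{thm}

As in \cite{ak}, a \emph{convex hypersurface} of a semi-Euclidean space is a connected smooth hypersurface bounding a closed convex set with nonempty interior. It is \emph{nondegenerate} if its induced metric is.

\begin{thm}\label{thm:hyp}
Every nondegenerate convex hypersurface of a semi-Euclidean space of any signature is geodesically connected. In particular, so is every timelike convex hypersurface of Minkowski space.
\end{thm}

This removes the half-plane condition from \cite[Theorem 2.8]{ak}, and covers the hypersurfaces of \cite[Example 2.10]{ak}, which that condition excludes.

For complete manifolds we can dispense with convexity.

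\begin{thm}\label{thm:complete}
Let $(M,g)$ be a connected, geodesically complete semi-Riemannian manifold satisfying the following condition.
\begin{enumerate}
\item[$(*)$] If geodesics $\gamma_j:[0,1]\to M$ have their endpoints in a fixed compact set and $|\gamma_j'(0)|\to\infty$, then $|g(\gamma_j',\gamma_j')|/|\gamma_j'(0)|\to\infty$.
\end{enumerate}
Then $M$ is geodesically connected.
\end{thm}

Condition $(*)$ says that fast geodesics returning to a compact set are not too close to null. It is automatic for Riemannian metrics, so we recover the connectedness statement of Hopf and Rinow. It cannot be omitted, as de Sitter space shows.

\begin{definition}
A manifold with an affine connection is \emph{pseudoconvex} if for each compact set $K$, the geodesic segments with endpoints in $K$ all lie in one compact set.
\end{definition}

\begin{thm}\label{thm:pseudo}
A connected pseudoconvex manifold $M$ is geodesically connected in each of the following cases:
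\begin{enumerate}
\item $M$ is semi-Riemannian, geodesically complete and null-disprisoning;
\item the connection is arbitrary and $M$ is disprisoning.
\end{enumerate}
\end{thm}

Part (2) is the Beem--Parker theorem with no condition on conjugate points.

\begin{remark}
A proper nonnegative convex function makes $M$ pseudoconvex. We do not know whether completeness can be dropped from Theorem \ref{thm:pseudo}(1), which would give a common generalization with Theorem \ref{thm:gordon}.
\end{remark}

\section{A discrete action}\label{sec:discrete}

In this section $N$ is a compact submanifold of $\R^m$ without boundary, and $T^*N$ is identified with $TN$ by the induced metric. Let $H=H_t(x,\xi)$ be a compactly supported function on $[0,1]\times T^*N$. An \emph{orbit} is a solution of Hamilton's equations. The \emph{action} of an orbit on $[0,1]$ is $\A=\int_0^1(\xi\cdot\dot x-H)\,dt$. Put $c_0=\max|H_t(x,0)|$.

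Let $\pr_x$ be orthogonal projection onto $T_xN$, and set $\hat H_t(x,\eta)=H_t(x,\pr_x\eta)$ for $\eta\in\R^m$. Then $\partial_\eta\hat H$ is bounded and tangent to $N$, and the gradient along $N$ satisfies $|\partial_x\hat H|\le C(1+|\eta|)$. Hamilton's equations read
\begin{equation}\label{eq:ham}
\dot x=\partial_\eta\hat H_t(x,\xi),\qquad \pr_x\dot\xi=-\partial_x\hat H_t(x,\xi).
\end{equation}

Let $\pi$ be nearest-point projection onto $N$, smooth on the $2r$-neighborhood of $N$. Choose a compactly supported map $\chi:\R^m\to\R^m$ with $|\chi|\le r$ that is the identity near $0$. Fix an integer $k\ge1$, and put $\delta=1/k$ and $d=mk$. For $z\in N$ and $v,\eta\in(\R^m)^k=\R^d$, define
\begin{gather*}
x_k=z,\qquad x_{i-1}=\pi\bigl(x_i-\chi(v_i)\bigr),\qquad e(z,v)=x_0,\\
A(z,v,\eta)=\sum_{i=1}^k\bigl(\eta_i\cdot v_i-\delta\hat H_{i\delta}(x_i,\eta_i)\bigr).
\end{gather*}
Given $\xi_0\in T^*_{x_0}N$, consider the covector $\alpha=dA+e^*\xi_0$ at $(z,v,\eta)$, with components $\alpha_z,\alpha_v,\alpha_\eta$.

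\begin{lem}\label{lem:discrete}
\begin{enumerate}
\item For fixed $k$, bounds on $\xi_0$, $\alpha_v$ and $\alpha_\eta$ give a bound on $(v,\eta)$.
\item Suppose that for each large $k$ we are given $(z,v,\eta)$ and $\xi_0$ with $\alpha_v=\alpha_\eta=0$, and that the $\xi_0$ are bounded. Then there is an orbit $(x,\xi)$ on $[0,1]$ such that, along a subsequence,
\[
(x_0,\xi_0)\to(x(0),\xi(0)),\qquad (z,\alpha_z)\to(x(1),\xi(1)),\qquad A\to\A .
\]
\item There is a function $\rho:[0,\infty)\to[0,1]$, equal to $0$ near $0$ and to $1$ near infinity, such that $A\ge-c_0$ on $D^+$ and $A\le c_0$ on $D^-$, where $D^\pm=\{\eta=\pm\rho(|v|)v\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J_i$ be the derivative of $\pi$ at $x_i-\chi(v_i)$, and define recursively
\[
\xi_i=\pr_{x_i}J_i^{T}\xi_{i-1}-\delta\,\partial_x\hat H_{i\delta}(x_i,\eta_i).
\]
By the chain rule,
\[
\alpha_{\eta_i}=v_i-\delta\,\partial_\eta\hat H_{i\delta}(x_i,\eta_i),\qquad
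\alpha_{v_i}=\eta_i-d\chi(v_i)^TJ_i^T\xi_{i-1},\qquad \alpha_z=\xi_k .
\]

(1) The first formula bounds $v$. The second, with the recursion, bounds $\eta_1$, $\xi_1$, $\eta_2$, $\xi_2,\dots$ in turn.

(2) Here $v_i=O(\delta)$, so $\chi$ is the identity near $v_i$. Since $v_i$ is tangent to $N$ at $x_i$, the point $x_i-v_i$ is within $O(\delta^2)$ of $N$. Hence $x_{i-1}=x_i-v_i+O(\delta^2)$ and $J_i=\pr_{x_{i-1}}+O(\delta^2)$. It follows that $\eta_i=\xi_{i-1}+O(\delta^2|\xi_{i-1}|)$ and $|\xi_i|\le(1+C\delta)|\xi_{i-1}|+C\delta$. So the $\xi_i$ are uniformly bounded, and
\begin{align*}
x_i-x_{i-1}&=\delta\,\partial_\eta\hat H_{i\delta}(x_i,\xi_{i-1})+O(\delta^2),\\
\pr_{x_i}(\xi_i-\xi_{i-1})&=-\delta\,\partial_x\hat H_{i\delta}(x_i,\xi_{i-1})+O(\delta^2).
\end{align*}
The polygons through the points $(x_i,\xi_i)$ are uniformly Lipschitz. A subsequence converges to a solution of \eqref{eq:ham}, and the Riemann sums $A$ converge to its action.

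(3) We have $|A-\eta\cdot v|\le c_0+C|\eta|$. Take $\rho=0$ on $[0,C]$, so that $\rho|v|^2\ge C\rho|v|$.
\end{proof}

\begin{lem}\label{lem:transport}
Let $T_\lambda$, $\lambda_1\le\lambda\le\lambda_2$, be a family of functions on a complete Riemannian manifold, where $\lambda_1<\lambda_2$. Assume that $\partial_\lambda T$ is bounded, that the set $\{|\nabla T_\lambda|\le1\}$ is compact jointly in $\lambda$, and that $\partial_\lambda T>0$ at each critical point of $T_\lambda$ with value $0$. Then there is an isotopy $h_\lambda$, starting at the identity and moving points a bounded distance, with
\[
h_{\lambda_2}\{T_{\lambda_1}\ge0\}\subset\{T_{\lambda_2}>0\}.
\]
It commutes with any isometry that preserves every $T_\lambda$.
\end{lem}

\begin{proof}
Take the flow of $Y=C\,\nabla T/(1+|\nabla T|^2)^{1/2}$. By compactness, $\partial_\lambda T+YT>0$ on $\{T=0\}$ if $C$ is large.
\end{proof}

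The next statement is a standard property of variational solutions of Hamilton--Jacobi equations.

\begin{prop}\label{prop:minimax}
Let $p\in N$ and $\psi\in C^\infty(N)$. There is an orbit with
\[
\xi(0)=d\psi(x(0)),\qquad x(1)=p,\qquad |\A|\le2\max|\psi|+c_0+1 .
\]
This remains true if $H$, instead of having compact support, has a complete flow.
\end{prop}

\begin{proof}
Fix $z=p$, and put $S=\psi\circ e+A$ and $c=\max|\psi|+c_0+1$. Then $S\ge-c$ on $D^+$ and $S\le c$ on $D^-$. Suppose $S$ has no critical value in $[-c,c]$. By Lemma \ref{lem:discrete}(1) we may apply Lemma \ref{lem:transport} to $T_\lambda=S-\lambda$. We get a map $h$ of $\R^{2d}$, at bounded distance from the identity, with $h(D^+)\cap D^-=\emptyset$. Now $D^-$ is the zero set of
\begin{equation}\label{eq:G}
G(v,\eta)=\eta+\rho(|v|)v,
\end{equation}
and $G(h(v,\rho(|v|)v))=2v+O(1)$. By Brouwer's theorem this map of $\R^d$ has a zero, a contradiction.

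So $S$ has a critical value in $[-c,c]$ for every $k$, and Lemma \ref{lem:discrete}(2) gives the orbit. If $H$ has a complete flow, first cut it off outside a compact set containing all orbits that start on the graph of $d\psi$.
\end{proof}

We shall choose $\psi$ with the help of the following lemma.

\begin{lem}\label{lem:concentrate}
Let $\varphi$ be a function on a manifold $Z$, possibly with boundary, and let $K\subset Z$ be compact. Suppose $\varphi$ has finitely many critical points in $K$, all in a connected open subset $O$ of the interior. Let $B_\varepsilon$ be the $\varepsilon$-ball in a chart centered at a given point of $O$. Then there are $c>0$ and diffeomorphisms $\kappa_\varepsilon$, supported in a fixed compact subset of $O$, such that for all small $\varepsilon$ the function $\varphi_\varepsilon=\varphi\circ\kappa_\varepsilon^{-1}$ satisfies $|d\varphi_\varepsilon|\ge c$ on $\kappa_\varepsilon(K)-B_\varepsilon$.
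\end{lem}

\begin{proof}
Scale the chart so that $B_3\subset O$. Some diffeomorphism $\kappa$ with compact support in $O$ carries these critical points into $B_1$. Let $\kappa_\varepsilon$ be $\kappa$ followed by $x\mapsto(\varepsilon+(1-\varepsilon)\beta(|x|))x$, where $\beta$ is nondecreasing, $0$ on $[0,1]$ and $1$ on $[2,\infty)$. The latter map takes $B_1$ to $B_\varepsilon$. The derivatives $d\kappa_\varepsilon$ are uniformly bounded, and $|d\varphi|$ has a positive lower bound on $K-\kappa^{-1}(B_1)$.
\end{proof}

\section{Convex functions and geodesic connectedness}\label{sec:convex}

For the sake of Section \ref{sec:hyp}, we prove a time-dependent form of Theorem \ref{thm:domain}. Let $\Omega$ be a compact connected manifold with boundary $\Sigma$ and defining function $f$. Consider a Lagrangian
\[
\Lag_t(x,u)=\tfrac12g_t(u,u)+a_t(u)+V_t(x),\qquad 0\le t\le1,
\]
where the $g_t$ are semi-Riemannian metrics and the $a_t$ are $1$-forms. Along extremals, $(f\circ x)''=F(t,x,\dot x)$ for a smooth function $F$. We call $\Sigma$ \emph{convex for $\Lag$} if $F(t,x,u)\ge0$ whenever $u\in T_x\Sigma$. This condition is unchanged if $f$ is multiplied by a positive function of $(t,x)$.

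\begin{thm}\label{thm:lag}
Suppose $\Sigma$ is convex for $\Lag$, and for each $t$, every null geodesic of $g_t$ in $\Omega$ has finite length. Then for any $p,q\in\inte\Omega$ there is an extremal $x:[0,1]\to\inte\Omega$ from $q$ to $p$.
\end{thm}

We keep these hypotheses until the theorem is proved. The Hamiltonian $H$ of $\Lag$ is a polynomial in $\xi$ with leading term $\frac12g_t^{-1}(\xi,\xi)$, and its orbits project to the extremals. Let $N$ be the double of $\Omega$, or $\Omega$ itself if $\Sigma=\emptyset$. Extend $H$ to $T^*N$, and extend $f$ to be positive on $N-\Omega$. Along orbits in $\Omega$,
\[
(f\circ x)'=P_t(x,\xi):=df(\partial_\xi H)=\xi(X_t)+P_t(x,0),
\]
where $X_t$ is the $g_t$-gradient of $f$. Write $\nu=(1+|\xi|^2)^{1/2}$.

\begin{lem}\label{lem:estimate}
There is a constant $C$ such that $\max\nu\le C\min\nu$ along every orbit in $\Omega$, and $\nu(0)^2\le C(1+|\A|)$ if the orbit is defined on $[0,1]$. Convexity of $\Sigma$ is not needed here.
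\end{lem}

\begin{proof}
Introduce the parameter $s$ by $ds=\nu\,dt$, and let $\ell$ be its total variation on the orbit. Hamilton's equations give $|d\log\nu/ds|\le C$. We claim that for some $\ell_0$,
\begin{equation}\label{eq:energy}
\nu^2\le C(1+|H|)\quad\text{along every orbit in $\Omega$ with }\ell\ge\ell_0 .
\end{equation}
Otherwise there are orbits with $\ell\ge j$ through points $(t_j,x_j,\xi_j)$ at which $\nu_j^2>j(1+|H|)$. Then $\nu_j\to\infty$. We may assume that $t_j\to t_*$ and that $\xi_j/\nu_j$ converges to a nonzero null covector of $g_{t_*}$. Measure $s$ from these points. On bounded $s$-intervals, $\nu/\nu_j$ is bounded above and below, and $t\to t_*$. So along a subsequence the curves $(x,\xi/\nu_j)$ converge, on a half-line, to an orbit of $\frac12g_{t_*}^{-1}(\xi,\xi)$ reparametrized by $ds=|\xi|\,dt$. This is a null geodesic of infinite length in $\Omega$, a contradiction.

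If $\ell\le\ell_0$, then $\log\nu$ varies by at most $C\ell_0$. If $\ell\ge\ell_0$, then $1+|H|$ is comparable to $\nu^2$, and $|dH/dt|=|\partial_tH|\le C(1+|H|)$. By Gronwall's inequality $\nu$ again varies by a bounded factor.

Now let the orbit be defined on $[0,1]$, with $\nu(0)$ large. Then $\ell\ge\ell_0$. By \eqref{eq:energy}, $|H|\ge c\,\nu(0)^2$ throughout, so $H$ has constant sign. The integrand of the action is $H+O(\nu)$, and the last assertion follows.
\end{proof}

For geodesics, the next lemma is in \cite{caponio}.

\begin{lem}\label{lem:transverse}
An orbit coming from $\inte\Omega$ has $P>0$ when it first reaches $\Sigma$.
\end{lem}

\begin{proof}
Suppose $P=0$ at the first contact time $t_0$, and put $y(s)=-f(x(t_0-s))$. Then $y(0)=y'(0)=0$, and $y(s)>0$ for small $s>0$. Comparing $F$ with its value at the projection of $\dot x$ to $T\Sigma$ in a collar gives $y''\le C(y+|y'|)$. Let $b(s)=\max_{[0,s]}y'$. Then $y\le sb$ and, since $y\ge0$, $\int_0^s|y'|\le2sb$. Integration gives $b\le C(s^2+2s)b$. So $b=0$ for small $s$, a contradiction.
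\end{proof}

The following is a version of the escape function construction of \cite{dh}.

\begin{lem}\label{lem:escape}
There is a smooth family of functions $\varphi^t$ on $N$ with $X_t\varphi^t>0$ on $\Sigma$.
\end{lem}

\begin{proof}
By a partition of unity in $t$, it suffices to treat one metric $g=g_t$. The part of $F$ that is quadratic in $u$ is $\hess f$, so $\hess f\ge0$ on $T\Sigma$. Extend $X=X_t$ to $N$, and put $w=Xf$ and $\Sigma_0=\{f=w=0\}$. On $\Omega$ we have $w=g(X,X)$.

No forward integral curve of $X$ stays in $\Sigma_0$. Along such a curve, $X$ would be null and tangent to $\Sigma$, with $2\hess f(X,X)=Xw=0$. By semidefiniteness, $\hess f(X,\cdot)$ would vanish on $T\Sigma=X^\perp$, so $\nabla_XX$ would be proportional to $X$. As $X\ne0$ on $\Sigma$, the curve would be a reparametrized null geodesic of infinite length.

By compactness, every point of $\Sigma_0$ leaves $\Sigma_0$ within a fixed time $T$ under the flow $\phi_s$ of $X$. Put $u=f^2+w^2$ and
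\[
\varphi_1=\int_0^T(T-s)\,u\circ\phi_s\,ds,\qquad\text{so that}\qquad X\varphi_1=-Tu+\int_0^Tu\circ\phi_s\,ds .
\]
Then $X\varphi_1>0$ on $\Sigma_0$. Since $X(fw)=w^2$ on $\Sigma$, the function $\varphi_1+Cfw$ works for large $C$.
\end{proof}

Next we make the boundary impassable from outside.

\begin{lem}\label{lem:oneway}
Let $\Gamma\subset[0,1]\times T^*N$ be compact, with $P>0$ on $\Gamma\cap\{f=0\}$. There is a Hamiltonian $\widetilde H$ with complete flow, equal to $H$ near $\Gamma$, along whose orbits $f$ is nondecreasing in a neighborhood of $\Sigma$.
\end{lem}

\begin{proof}
Identify a neighborhood of $\Sigma$ with the product of an interval and $\Sigma$, with $f$ as first coordinate. Write covectors as $s\,df+\zeta$ with $\zeta\in T^*\Sigma$. We regard $l=(t,f,\zeta)$ as a line with coordinate $s$. For any Hamiltonian, the derivative of $f$ along orbits is its $s$-derivative. In particular $P=\partial_sH$, which is affine on each line over $\Sigma$.

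Let $l_0$ be a line over $\Sigma$ that meets $\Gamma$. There is a compact interval $I$ on which $P(l_0,\cdot)>0$ and whose interior contains $\Gamma\cap l_0$. Choose a nondecreasing function $\tau:\R\to I$ that is constant near $\pm\infty$ and is the identity near $\Gamma\cap l_0$. For $l$ near $l_0$, the function $H(l,\tau(s))$ is nondecreasing in $s$, and it equals $H$ near the points of $\Gamma$ on these lines.

The lines over $\Sigma$ that meet $\Gamma$ form a compact set. Combine finitely many of the functions above, using nonnegative compactly supported functions of $l$ whose sum is $1$ near that set. The result $H_1$ is bounded, has bounded derivatives, and satisfies $\partial_sH_1\ge0$. It equals $H$ near $\Gamma\cap\{f=0\}$, and hence near $\Gamma\cap\{|f|\le\delta\}$ for small $\delta$. Set
\[
\widetilde H=\beta(f)H_1+(1-\beta(f))H_2,
\]
where $\beta$ is supported in $(-\delta,\delta)$ and equals $1$ near $0$, and $H_2$ is compactly supported and equals $H$ near $\Gamma$.
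\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Multiply the functions of Lemma \ref{lem:escape} by a large constant, so that $P_t(x,d\varphi^t)>0$ on $\Sigma$. Subtracting the total derivative of $\varphi^t(x)$ from $\Lag$ preserves the extremals and the hypotheses, and replaces $H$ by $H_t(x,\xi+d\varphi^t)+\partial_t\varphi^t$. So we may assume that, with $\varphi=\varphi^0$,
\begin{equation}\label{eq:out}
P_t(x,0)>0\quad\text{and}\quad P_0(x,\lambda\,d\varphi)>0\qquad(x\in\Sigma,\ \lambda\ge0).
\end{equation}

Since $d\varphi\ne0$ on $\Sigma$, we may perturb $\varphi$ in $\inte\Omega$ so that it has finitely many critical points in $\Omega$. Lemma \ref{lem:concentrate} then gives uniformly bounded functions $\varphi_\varepsilon$ on $N$, equal to $\varphi$ near $\Sigma$, with $|d\varphi_\varepsilon|\ge c$ on $\Omega-B_\varepsilon$. Here $B_\varepsilon$ is centered at $q$.

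Fix $\lambda$ and $\varepsilon$. Consider all orbits in $\Omega$, defined on intervals $[0,T]\subset[0,1]$, that start on the graph of $\lambda\,d\varphi_\varepsilon$. Let $\Gamma$ consist of the points $(t,x(t),\xi(t))$ of these orbits, together with the zero section of $T^*N$ at all times. It is compact by Lemma \ref{lem:estimate}. By \eqref{eq:out} and Lemma \ref{lem:transverse}, $P>0$ on $\Gamma\cap\{f=0\}$. Let $\widetilde H$ be given by Lemma \ref{lem:oneway}. It agrees with $H$ on the zero section, so its constant $c_0$ is independent of $\lambda$ and $\varepsilon$.

Proposition \ref{prop:minimax} gives an orbit of $\widetilde H$ with
\[
\xi(0)=\lambda\,d\varphi_\varepsilon(x(0)),\qquad x(1)=p,\qquad |\A|\le C(1+\lambda).
\]
An orbit of $\widetilde H$ that reaches $\{f\ge0\}$ stays there, so ours lies in $\inte\Omega$. Since $\widetilde H=H$ near $\Gamma$, it coincides with the orbit of $H$ having the same initial point, and has the same action. Lemma \ref{lem:estimate} now gives
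\[
\lambda^2|d\varphi_\varepsilon(x(0))|^2=|\xi(0)|^2\le C'(1+\lambda),
\]
with $C'$ independent of $\lambda$ and $\varepsilon$.

Choose $\lambda$ with $c^2\lambda^2>C'(1+\lambda)$. Then $x(0)\in B_\varepsilon$ for every $\varepsilon$, and the momenta are bounded independently of $\varepsilon$. As $\varepsilon\to0$, a subsequence converges to an orbit in $\Omega$ from $q$ to $p$. It avoids $\Sigma$ by Lemma \ref{lem:transverse}.
\end{proof}

Theorem \ref{thm:domain} is the case $\Lag=\frac12g(u,u)$.

\begin{proof}[Proof of Theorem \ref{thm:gordon}]
Let $f$ be the convex function. Join $p$ to $q$ by a path, and choose a regular value $b$ greater than the maximum of $f$ on it. Apply Theorem \ref{thm:domain} to the component of $\{f\le b\}$ containing the path.
\end{proof}

\begin{lem}\label{lem:limit}
If a compact subset of a semi-Riemannian manifold contains a null geodesic of infinite length, then it contains an inextendible null geodesic on which every convex function is constant.
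\end{lem}

\begin{proof}
Geodesics parametrized by auxiliary arc length define a flow on the unit sphere bundle. We may assume the given geodesic has infinite length in the forward direction. Its $\omega$-limit set is nonempty, compact and invariant, and consists of null directions. A convex function is bounded and eventually monotone along the geodesic, so it is constant on the projection of this set.
\end{proof}

Corollary \ref{cor:strict} follows from Lemma \ref{lem:limit} and Theorem \ref{thm:gordon}.

\section{Convex hypersurfaces and geodesic connectedness}\label{sec:hyp}

A convex hypersurface containing null lines need not have a proper convex height function. For this reason the case of null rulings is treated in \cite{ak} by a separate argument, based on \cite{bcf}. We instead slice the hypersurface and apply Theorem \ref{thm:lag} to the moving slices.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
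\setcounter{claim}{0}
Let $M$ bound the closed convex set $B$. After changing the sign of the inner product if necessary, $M$ has a unit normal $\n$ with $\langle\n,\n\rangle=1$. Orient it so that
\begin{equation}\label{eq:support}
\langle y-x,\n(x)\rangle\ge0\qquad(x\in M,\ y\in B).
\end{equation}
Then $\langle\gamma'',\n\rangle\ge0$ for every curve $\gamma$ in $M$.

Let $L$ be the subspace of directions of lines contained in $B$. Translations by $L$ preserve $M$, and $\n\in L^\perp$. Write $L^\perp=L_0\oplus W$, where $L_0=L\cap L^\perp$. Then $W$ is nondegenerate and $W\cap L=0$. In the corresponding decomposition $\n=\n_0+\n_W$ we have $\langle\n_W,\n_W\rangle=\langle\n_W,\n\rangle=1$. So $M$ is transverse to all translates of $W$.

Given $p,q\in M$, put $c(t)=(1-t)q+tp$ for $0\le t\le 1$, and
\[
B_t=\{w\in W:c(t)+w\in B\},\qquad C_t=\{w\in W:c(t)+w\in M\}.
\]
Each $B_t$ is closed and convex, contains $0$, and contains no line. By transversality it has nonempty interior in $W$, and its boundary is $C_t$. The $C_t$ form a smooth family of nondegenerate hypersurfaces of $W$ with unit normal $\n_W$. Also $0\in C_0\cap C_1$.

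\begin{claim}\label{cl:reduce}
It suffices to find a curve $w(t)\in C_t$ with $w(0)=w(1)=0$ and $w''=\mu\,\n_W$ for some function $\mu(t)$.
\end{claim}

Solve $l''=\mu\,\n_0$ in $L_0$ with $l(0)=l(1)=0$. Then $\gamma=c+w+l$ runs from $q$ to $p$ in $M$, and $\n(\gamma)=\n(c+w)$. So $\gamma''=\mu\,\n$, and $\gamma$ is a geodesic.

\smallskip
If $\dim W=1$, then $\n_W$ is constant on the connected manifold $M$. Each $C_t$ is then a single point $w(t)$, and we are done. So assume $\dim W\ge2$. Then $C_t$ is connected, being the boundary of a convex body without lines.

The sets $B_t$ have a common recession cone $\Rec$, which contains no line. Its dual cone
\[
\Rec^*=\{a\in W:\langle a,r\rangle\ge0\text{ for all }r\in\Rec\}
\]
therefore has nonempty interior in $W$. By \eqref{eq:support}, $\n_W\in\Rec^*$. The next claim extends \cite[Lemma 6.9]{ak} to all signatures.

\begin{claim}\label{cl:cone}
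We have $\langle a,a\rangle\ge0$ on $\Rec^*$, and there is a vector $v\in\Rec\cap\inte\Rec^*$.
\end{claim}

If $0\ne a\in\inte\Rec^*$, then $\langle a,\cdot\rangle$ is positive on $\Rec-\{0\}$. So it has compact sublevel sets on $B_0$, and attains a minimum at a point of $C_0$. There $a$ is a multiple of $\n_W$, so $\langle a,a\rangle>0$. The first assertion follows by continuity.

If $\Rec$ and $\inte\Rec^*$ are disjoint, there is $a\ne0$ with $\langle a,\cdot\rangle\ge0$ on $\Rec$ and $\langle a,\cdot\rangle\le0$ on $\Rec^*$. Then $a\in\Rec^*$, and so $\langle a,a\rangle=0$. For $b\in\Rec^*$, letting $\varepsilon\to0^+$ in $\langle a+\varepsilon b,a+\varepsilon b\rangle\ge0$ gives $\langle a,b\rangle\ge0$. Thus $a$ is orthogonal to $\Rec^*$, which has interior. This contradicts $a\neq 0$.

\smallskip
Put $f=\langle v,\cdot\rangle$ and $\Omega_t=C_t\cap\{f\le1\}$. (If $\Rec=0$, then $v=0$ and $\Omega_t=C_t$.) The closed convex set $\{(t,w):w\in B_t\}$ has recession cone $\{0\}\times\Rec$, so $f$ has compact sublevel sets on it. At a critical point of $f|C_t$, the vector $v$ is a multiple of $\n_W$, with coefficient $\langle v,\n_W\rangle\ge0$. Such a point minimizes $f$ on $B_t$, so $f\le0$ there. Hence $\Omega_t$ is a compact manifold with boundary and a deformation retract of $C_t$. In particular it is connected. By Ehresmann's theorem there is a smooth family of diffeomorphisms $\Psi_t:\Omega_0\to\Omega_t$.

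Pull back the Lagrangian $\frac12\langle w',w'\rangle$ by $w=\Psi_t(x)$. The result has the form considered in Section \ref{sec:convex}, with $g_t$ the metric of $\Omega_t$. Its extremals correspond to the curves $w(t)\in\Omega_t$ with $w''=\mu\,\n_W$. For such a curve $\mu=\langle(c+w)'',\n\rangle\ge0$, and hence $(f\circ w)''=\mu\langle v,\n_W\rangle\ge0$. So the boundary is convex for this Lagrangian.

\begin{claim}\label{cl:null}
Every null geodesic of $C_t$ in $\Omega_t$ has finite length.
\end{claim}

A geodesic $\sigma$ of $C_t$ satisfies $\sigma''=\mu\,\n_W$ with $\mu\ge0$. So $\langle r,\cdot\rangle$ is convex on $C_t$ for each $r\in\Rec$. If the claim fails, Lemma \ref{lem:limit} gives a bounded inextendible null geodesic $\sigma$ with $\sigma'$ in the subspace $\Rec^\perp$ of $W$. Since $\Rec^\perp\subset\Rec^*$, the inner product is positive semidefinite on $\Rec^\perp$. The vectors $a\in\Rec^\perp$ with $\langle a,a\rangle=0$ therefore form a subspace. It contains $\sigma'$, and hence $\sigma''$. Thus $\mu=0$ and $\sigma$ is a straight line, a contradiction.

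\smallskip
Since $f(0)=0$, the origin is interior to $\Omega_0$ and to $\Omega_1$. Theorem \ref{thm:lag} provides the curve required by Claim \ref{cl:reduce}.
\end{proof}

\section{Completeness, pseudoconvexity and geodesic connectedness}

Without a convex boundary we have no analogue of Lemma \ref{lem:escape}. Instead we free both endpoints of the geodesic and use the symmetry that exchanges them. Letting the parameter $\lambda$ vary below is in the spirit of Struwe's monotonicity trick \cite{struwe}.

\begin{proof}[Proof of Theorem \ref{thm:complete}]
\setcounter{claim}{0}
Let $n=\dim M$, and let $p\ne q$ lie in a relatively compact connected open set $U$. The involution $(x,y,\theta)\mapsto(y,x,-\theta)$ acts freely on $M\times M\times S^n$. We identify invariant functions with functions on the quotient $Z$. Choose an invariant function $\Phi\ge-2$ such that
\[
\Phi=1\text{ off a compact subset of }U\times U\times S^n,\qquad \Phi(p,p,\cdot)\le-1 .
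\]
By general position we may assume that $\Phi$ has finitely many critical points in $K=\{\Phi\le0\}$, none of the form $(p,p,\theta)$. Apply Lemma \ref{lem:concentrate} on $Z$, with $O$ the image of $(U\times U-\{(p,p)\})\times S^n$ and with $B_\varepsilon$ centered at the class of a point $(p,q,\theta_0)$. We get functions $\Phi_\varepsilon\ge-2$ with the two displayed properties, such that $|d\Phi_\varepsilon|\ge c$ on $\{\Phi_\varepsilon\le0\}-B_\varepsilon$.

Fix $a>0$ and $\varepsilon$. By completeness, the geodesics on $[0,1]$ that start in $\overline U$ with momentum at most $a\max|d\Phi_\varepsilon|$ fill a compact subset of $T^*M$. Let $N$ be the double of a compact connected domain containing its projection in the interior. Choose a compactly supported $H$ on $T^*N$ that equals $\frac12g^{-1}(\xi,\xi)$ near this compact set and vanishes on the zero section. Extend $\Phi_\varepsilon$ by $1$ to $N\times N\times S^n$.

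With the notation of Section \ref{sec:discrete}, define on $N\times\R^{2d}\times\R^{2d}\times S^n$ the functions
\[
T_\lambda=A(z,v^1,\eta^1)+A(z,v^2,\eta^2)+\lambda\,\Phi_\varepsilon\bigl(e(z,v^1),e(z,v^2),\theta\bigr)+a,
\qquad \tfrac a2\le\lambda\le a .
\]
They are invariant under the involution that exchanges the superscripts and sends $\theta$ to $-\theta$. Let $\mathcal D^\pm$ be the set where both pairs $(v^j,\eta^j)$ lie in $D^\pm$. Let $\mathcal D_p^-\subset\mathcal D^-$ be the subset where $e(z,v^1)=e(z,v^2)=p$. Since $c_0=0$, Lemma \ref{lem:discrete}(3) gives
\begin{equation}\label{eq:levels}
T_{a/2}\ge0\ \text{ on }\mathcal D^+,\qquad T_a\le0\ \text{ on }\mathcal D_p^- .
\end{equation}

\begin{claim}\label{cl:link}
If $h_s$, $0\le s\le1$, is an equivariant isotopy that starts at the identity and moves points a bounded distance, then $h_1(\mathcal D^+)$ meets $\mathcal D_p^-$.
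\end{claim}

Parametrize $\mathcal D^+$ by $(z,v,\theta)\in N\times\R^{2d}\times S^n$, where $v=(v^1,v^2)$. With $G$ as in \eqref{eq:G}, follow $h_s$ by the map with components
\[
\bigl(G(v^1,\eta^1),G(v^2,\eta^2)\bigr),\quad e(z,v^1),\quad e(z,v^2),\quad\theta .
\]
This gives equivariant maps
\[
F_s:N\times\R^{2d}\times S^n\to\R^{2d}\times N\times N\times S^n .
\]
Their first component is $2v+O(1)$, so they form a proper homotopy. We must show that $F_1$ meets $\Lambda=\{(0,p,p)\}\times S^n$. The codimension of $\Lambda$ is $2d+2n$, the dimension of the domain. So after passing to the quotients by the free involutions, there is a mod $2$ intersection number, independent of $s$.

As $e(z,0)=z$, the map $F_0$ is properly and equivariantly homotopic to $(z,v,\theta)\mapsto(v,z,z,\theta)$. Use coordinates on $N$ centered at $p$, and let $\bar\theta\in\R^n$ be the projection of $\theta\in S^n\subset\R^{n+1}$. Then $\Lambda$ is equivariantly isotopic to $\{(0,\bar\theta,-\bar\theta,\theta)\}$. The intersection equations become $v=0$ and $z=\bar\theta=-\bar\theta$. They have exactly two solutions, which are transverse and are exchanged by the involution. So the intersection number in the quotient is $1$.

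\begin{claim}\label{cl:chord}
There is a geodesic $\gamma:[0,2]\to M$ with endpoints $x,y\in U$ and with $|g(\gamma',\gamma')|\le a$, such that either $(x,y,\theta)$ represents a point of $B_\varepsilon$ for some $\theta$, or
\[
\max\{|\gamma'(0)|,|\gamma'(2)|\}\ge c'a .
\]
Here $c'>0$ is independent of $a$ and $\varepsilon$.
\end{claim}

By \eqref{eq:levels} and Claim \ref{cl:link}, the conclusion of Lemma \ref{lem:transport} fails for $T_\lambda$. Its first two hypotheses hold, by Lemma \ref{lem:discrete}(1). So for each $k$, some $T_\lambda$ has a critical point with value $0$ at which $\partial_\lambda T=\Phi_\varepsilon\le0$. There the sum of the two terms $A$ is $-a-\lambda\Phi_\varepsilon\in[-a,a]$.

Let $k\to\infty$ and apply Lemma \ref{lem:discrete}(2) to each half. We obtain $\lambda\in[a/2,a]$, a point $(x,y,\theta)$ with $\Phi_\varepsilon\le0$ and $\partial_\theta\Phi_\varepsilon=0$, and two orbits. These start at $x$ and $y$ with momenta $\lambda\,\partial_x\Phi_\varepsilon$ and $\lambda\,\partial_y\Phi_\varepsilon$. They end at a common point, with opposite momenta because $\partial_zT=0$. Since $x,y\in U$, both are geodesics of $M$ by the choice of $H$. The first, followed by the reverse of the second, is a geodesic $\gamma$, and $g(\gamma',\gamma')$ is the sum of the two actions. Outside $B_\varepsilon$ we have $|d\Phi_\varepsilon|\ge c$, and the claim follows.

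\smallskip
Apply $(*)$ to $\gamma$ and its reverse, reparametrized on $[0,1]$. It shows that the second alternative of Claim \ref{cl:chord} is impossible once $a$ is large, independently of $\varepsilon$. Fix such an $a$ and let $\varepsilon\to0$. The endpoints converge to $p$ and $q$, in some order. Since $g(\gamma',\gamma')$ is bounded, so are the initial velocities, again by $(*)$. By completeness, a subsequence converges to a geodesic joining $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}]
(1) The geodesics in $(*)$ lie in a compact domain, by pseudoconvexity. Lemma \ref{lem:estimate} gives $|\gamma_j'(0)|^2\le C(1+|g(\gamma_j',\gamma_j')|)$. So $(*)$ holds, and Theorem \ref{thm:complete} applies.

(2) On the open set of $u\in TM$ where it is defined, put
\[
E(u)=(\exp(-u),\exp u)\in M\times M .
\]
This map is proper (compare \cite{bp,cfh}). Indeed, geodesics on $[-1,1]$ with endpoints in a compact set lie in a compact set. Their lengths are bounded, since otherwise a limit geodesic in that set would have infinite length. The logarithm of the speed has bounded derivative with respect to length, so their speeds are bounded too. Hence they form a compact family, and $E$ has a mod $2$ degree.

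Replacing $u$ by $-u$ exchanges the two components of $E$. The fiber $E^{-1}(p,p)$ consists of the zero vector at $p$, where $dE$ is invertible, and a compact set of nonzero vectors. Near that set, $u\mapsto-u$ acts freely. The transversality theorem, applied on the quotient, gives a small equivariant perturbation of $E$, supported near that set, for which $(p,p)$ is a regular value. The nonzero preimages then come in pairs. So the degree is $1$, and $E$ is onto.
\end{proof}

\appendix
\section{The need for null-disprisonment}\label{app}

Lorentzian tori that are not geodesically connected are well known (see \cite{cs,cfh}). We recall an example of the standard kind. On $(\R/4\pi\mathbf Z)\times(\R/\mathbf Z)$ take
\[
g=\cos x\,(dx^2-dy^2)+2\sin x\,dx\,dy .
\]
Along a geodesic, $J=x'\sin x-y'\cos x$ is constant, since $\partial_y$ is a Killing field. The circles $\cos x=0$ are null curves in a surface, so they are reparametrized geodesics.

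Suppose a geodesic runs from $x=0$ to $x=2\pi$. Its lift reaches both $x=\pi/2$ and $x=3\pi/2$, or both $x=-\pi/2$ and $x=-3\pi/2$. At the first arrival on one of these two circles $J\ge0$, and at the first arrival on the other $J\le0$. So $J=0$. The geodesic is then tangent to a circle $\cos x=0$ and stays in it, which is absurd.

The product of this torus with the Euclidean line $\R$ is therefore not geodesically connected. Yet the square of the last coordinate is a proper nonnegative convex function on it.

\end{document}
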